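\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tp}{top}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Efficient Learning in Simultaneous\\ First Price Auctions with Subadditive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous first-price auctions with subadditive bidders have price of anarchy exactly $2$, also when the bidders are no-regret learners. We ask whether a bidder can secure this guarantee efficiently, given value and demand queries to her own valuation. For fractionally subadditive valuations, a constant factor is known to be efficiently attainable.

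We show that for subadditive valuations no constant factor is. With $m$ items, the best factor of an efficient no-envy learning algorithm is $\Theta(\log\log m)$. The lower bound is unconditional. It holds for randomized algorithms that make $\exp(m^{1/4})$ queries and play for $\exp(m^{1/4})$ rounds against a sequence of bids fixed in advance. With unlimited queries, polynomially many rounds suffice for the factor $2$.

The loss carries over to the social welfare. For every efficient algorithm there is a market of three bidders, two of whom have no regret, in which a third bidder using the algorithm either loses money or leaves the welfare at an $O(1/\log\log m)$ fraction of the optimum. The lower bound also applies to all-pay auctions, and to second-price auctions without overbidding.
\end{abstract}

\section{Introduction}

A \emph{combinatorial auction} distributes $m$ indivisible items among $n$ players, each of whom has a private value for every bundle. The usual goal is to maximize the \emph{social welfare}, the total value of the allocation. Since valuations are too large to be reported in full, the auctions used in practice accept only short bids and are not truthful. Christodoulou, Kov\'acs and Schapira~\cite{CKS08} suggested judging such auctions by their \emph{price of anarchy (PoA)}, the worst ratio between the optimal welfare and the welfare in an equilibrium. A bound on the PoA describes what happens once the players have found good strategies. It does not say whether they can find them.

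\paragraph{Item bidding}
In \emph{simultaneous first-price auctions (FPAs)} each player places one bid on each item, and each item goes to a highest bidder, who pays her bid. The PoA is at most $e/(e-1)$ for fractionally subadditive (XOS) valuations~\cite{ST13} and at most $2$ for subadditive valuations~\cite{FFGL13}. Christodoulou, Kov\'acs, Sgouritsa and Tang~\cite{CKST13} proved that both bounds are tight. Roughgarden~\cite{Rou14} showed that, for approximate equilibria, no simple auction does better on these classes.

The upper bounds extend to repeated auctions in which the bidders have no regret, and this is a standard argument for their relevance. However, a bidder has exponentially many bids, and both equilibria and no-regret strategies are hard to compute~\cite{CP14,DFK15,DS16}. Daskalakis and Syrgkanis~\cite{DS16} observed that the welfare bounds need only a weaker property, which they called \emph{no-envy}. A bidder is $\alpha$-no-envy if, for every bundle, her average utility is at least a $1/\alpha$ fraction of its value minus its average price. For XOS valuations they gave efficient algorithms with constant $\alpha$, using demand queries.

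This leaves the subadditive class, the largest class for which~\cite{CKST13} determine the PoA. Here the proof of the bound $2$ has the bidder imitate the distribution of her opponents' bids, which is easy if that distribution is known. The question is whether it can be done while the auction is being played.

\paragraph{Our Contribution}
We answer this question negatively and determine the loss up to a constant factor.

Our main result (Theorem~\ref{thm:lower}) is that no algorithm with polynomially many demand queries is $o(\log\log m)$-no-envy for subadditive valuations. In the hard instance the set of all items is worth $\Theta(\log\log m)$, and the competing bids of each round sum to $o(1)$. A suitable fixed bid therefore earns $\Omega(\log\log m)$ per round. Nevertheless, an algorithm that makes $\exp(m^{1/4})$ queries earns only $O(1)$ per round for $\exp(m^{1/4})$ rounds. In particular, no efficient algorithm earns a constant fraction of the utility of the best fixed bid.

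The main difficulty is that subadditivity forces future competing bids to be encoded in the valuation, where a demand query could find them. We hide them behind decoys, in such a way that every query can be answered exactly from the past.

We complement this with an efficient $O(\log\log m)$-no-envy algorithm (Theorem~\ref{thm:upper}). This direction is short. It turns the prices of D\"utting, Kesselheim and Lucier~\cite{DKL20} into bids and combines them with online gradient ascent.

We then derive matching bounds for the social welfare (Theorems~\ref{thm:welfare-upper} and~\ref{thm:welfare-lower}). In the lower bound, all valuations are fixed and the other bidders have no regret and never overbid. The welfare is low only because one bidder has limited access to her valuation.

The lower bound concerns what a bidder can guarantee against the behaviour of others. It does not apply to bidders who all agree on a common protocol, since they could run Feige's $2$-approximation algorithm~\cite{Fei09}.

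\paragraph{Related Work}
We refer to~\cite{RST17} for a survey of the PoA of auctions and to Table~\ref{tbl} for the bounds most relevant here.

\begin{table}[t]
\centering
\caption{Welfare guarantees of repeated FPAs.}\label{tbl}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
Valuations & Bidders & Lower Bound & Upper Bound\\ \hline\hline
XOS & no-regret & $e/(e-1)$ \cite{CKST13} & $e/(e-1)$ \cite{ST13}\\
XOS & efficient & & $O(1)$ \cite{DS16}\\
Subadditive & no-regret & $2$ \cite{CKST13} & $2$ \cite{FFGL13}\\
Subadditive & efficient & $\Omega(\log\log m)$ [this paper] & $O(\log\log m)$ [this paper]\\ \hline
\end{tabular}

\smallskip
{\small The last lower bound is in the sense of Theorem~\ref{thm:welfare-lower}.}
\end{table}

The guarantees for learning dynamics with subadditive bidders that we know of, short of full no-regret learning, are logarithmic. This is the loss in approximating a subadditive function by an XOS function~\cite{Dob07,BR11}. It appears for single-bid auctions~\cite{DMSW15} and for best-response dynamics with item bidding~\cite{DK17}. Dud\'ik et al.~\cite{DHL17} obtained no-regret learning in simultaneous second-price auctions from an oracle that optimizes the bid against a whole list of price vectors, which is much stronger than a demand oracle. We are not aware of an earlier super-constant lower bound for no-envy learning with demand queries.

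When the competition is drawn from fixed distributions, imitation yields constant factors in several models. Correa and Cristi~\cite{CC23} proved a constant-factor prophet inequality for subadditive buyers. MacRury et al.~\cite{MNP26} made it efficient with demand queries, and Chawla and Dang~\cite{CD26} showed that a single sample suffices. Our result shows that these successes have no analogue for bidding against arbitrary sequences.

The doubly exponential scales in our construction are those of~\cite{DKL20}, who also showed that their own method cannot beat $\log\log m$. Our bound holds for all algorithms. Hiding the later links of a chain from an oracle by a small preference for the earlier ones goes back to Nemirovski and Yudin~\cite{NY83}; see Hazan and Koren~\cite{HK16} for lower bounds on learning with optimization oracles. A preference that accumulates along the chain would give only a polynomial bound here. Ours depends only on how many links a set uses.

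\paragraph{Organization of the paper}
Section~\ref{sec:pre} defines the model. Section~\ref{sec:sub} proves the upper bound and the matching lower bound for a single learner. Section~\ref{sec:welfare} treats the social welfare, and Section~\ref{sec:other} other payment rules.

\section{Preliminaries}\label{sec:pre}

The set of items is $[m]$. For a vector $p\in\mathbb{R}^m$ and a set $S\subseteq[m]$ we write $p(S)=\sum_{j\in S}p_j$, and $\one_S$ is the indicator vector of $S$.

\subsection{Types of valuations and queries}

A valuation $v:2^{[m]}\to\mathbb{R}_{\ge0}$ is monotone and satisfies $v(\emptyset)=0$. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$, and \emph{XOS} if it is a maximum of non-negative additive functions.

A \emph{demand query} specifies prices $p\ge0$. It returns a set $S$ maximizing $v(S)-p(S)$, together with $v(S)$. Among several maximizers it returns the first in a fixed order that lists smaller sets before larger ones. A \emph{value query} for $S$ is the special case with price $0$ on $S$ and a prohibitive price elsewhere. As usual, numbers are rationals of polynomial length.

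\subsection{Bidding strategies, regret and envy}

The auction is repeated for $T$ rounds. In round $t$ a bidder submits bids $b^t\in\mathbb{R}^m_{\ge0}$. The \emph{threshold} $p^t_j$ is the highest bid of the others for item $j$. She wins $j$ if $b^t_j>p^t_j$ and loses it if $b^t_j<p^t_j$; ties are broken by any fixed, possibly randomized, rule. If she wins the set $X^t$, her utility is $u^t=v(X^t)-b^t(X^t)$. After the round she sees $p^t$.

The thresholds may depend on earlier rounds, but not on her random choices in the current one. She has no access to the valuations of the others. She has \emph{no regret} if her average utility is, up to a vanishing error, at least that of every fixed bid.

\begin{definition}[\cite{DS16}]
An algorithm is \emph{$\alpha$-no-envy with error $\gamma$} if, for every choice of thresholds and every $S\subseteq[m]$,
\[
\E\Big[\frac1T\sum_{t=1}^T u^t\Big]\ \ge\ \frac{v(S)}{\alpha}-\E\Big[\frac1T\sum_{t=1}^T p^t(S)\Big]-\gamma .
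\]
It is \emph{efficient} if it makes $\mathrm{poly}(m,T)$ queries and has $\gamma\le\varepsilon\, v([m])$ once $T\ge\mathrm{poly}(m,1/\varepsilon)$.
\end{definition}

The following argument is the source of the factor $2$.

\begin{proposition}[\cite{FFGL13}]\label{prop:mirror}
Let $v$ be subadditive. For all $p^1,\dots,p^T$, all $S$ and all $\varepsilon>0$, some fixed bid has average utility at least $v(S)/2-\frac1T\sum_t p^t(S)-\varepsilon$.
\end{proposition}

\begin{proof}
Choose $s\in[T]$ uniformly and bid $p^s_j+\varepsilon/m$ on each $j\in S$. The set won by choice $s$ in round $t$ and the set won by choice $t$ in round $s$ together cover $S$. So the average value is at least $v(S)/2$, while the payment is at most $p^s(S)+\varepsilon$.
\end{proof}

Consequently, multiplicative weights on a grid of bids is $2$-no-envy after polynomially many rounds, at the cost of exponentially many queries. In hindsight the problem is easy, since one demand query finds the best $S$ in Proposition~\ref{prop:mirror}.

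\section{Subadditive valuations}\label{sec:sub}

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
Let $\alpha=4\lceil\log_2\log_2(4m)\rceil$. There is a polynomial-time algorithm with demand queries that is $\alpha$-no-envy with error $O(m\,v([m])/\sqrt T)$ for every subadditive valuation $v$.
\end{theorem}

\begin{proof}
Put $V=v([m])$ and $K=\alpha/4$. For $y\in[0,1]^m$, let $f(y)$ be the largest expected value of a random set that contains each item $j$ with probability at most $y_j$. By linear programming duality,
\[
f(y)=\min\{a+\langle\pi,y\rangle:\ a\ge0,\ \pi\ge0,\ a+\pi(S)\ge v(S)\text{ for all }S\}.
\]
The function $f$ is concave, and $f(\one_S)\ge v(S)$. A demand query separates the constraints above, so the ellipsoid method finds optimal primal and dual solutions in polynomial time~\cite{BN09}. We may assume that $\pi\in[0,V]^m$, and an optimal $\pi$ is a supergradient of $f$ at $y$.

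The next lemma is the argument of~\cite{DKL20}, with their prices used as bids. Write $\bar p_j=\min\{p_j,V\}$.

\begin{lemma}\label{lem:dkl}
For every $x\in[0,1]^m$ we can sample, in polynomial time, a bid whose expected utility against every threshold vector $p$ is at least $f(x)/\alpha-\langle x,\bar p\rangle$.
\end{lemma}

\begin{proof}
Let $r_k=2^{-2^k}$. Choose $k\in\{0,\dots,K-1\}$ uniformly and put $r=r_k$. Draw $S$ from an optimal distribution for $f(rx)$, and let $(a,\pi)$ be an optimal dual solution for $f(r^2x)$. Bid $r\pi_j$ on each $j\in S$ and $0$ elsewhere.

Let $Z=\{j:p_j\ge r\pi_j\}$. The bidder wins at least $S\setminus Z$ and pays at most $r\pi(S)$. By subadditivity and dual feasibility,
\[
v(S\setminus Z)\ge v(S)-v(S\cap Z)\ge v(S)-a-\pi(S\cap Z).
\]
Given $k$, her expected utility is therefore at least
\[
f(rx)-a-\sum_{j\in Z}x_j\,r\pi_j-r^2\langle\pi,x\rangle\ \ge\ f(r_kx)-f(r_{k+1}x)-\langle x,\bar p\rangle .
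\]
The average over $k$ telescopes to $(f(x/2)-f(r_Kx))/K-\langle x,\bar p\rangle$. Concavity gives $f(x/2)\ge f(x)/2$. Since $x_jv(\{j\})\le f(x)$ and $r_K\le1/(4m)$, subadditivity gives $f(r_Kx)\le r_K\sum_jx_jv(\{j\})\le f(x)/4$.
\end{proof}

Run online gradient ascent~\cite{Zin03} on $[0,1]^m$ for the concave rewards $h_t(x)=f(x)/\alpha-\langle x,\bar p^t\rangle$. In round $t$, bid as in Lemma~\ref{lem:dkl} with the current point $x^t$. The domain has diameter $\sqrt m$ and the supergradients have norm at most $V\sqrt m$. Hence $\sum_th_t(x^t)\ge\sum_th_t(\one_S)-O(mV\sqrt T)$ for every $S$. The theorem follows because $h_t(\one_S)\ge v(S)/\alpha-p^t(S)$.
\end{proof}

\subsection{Tight Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every sufficiently large $m$ there is an integer $L=\Theta(\log\log m)$ with the following property. Let $T\le\exp(m^{1/4})$, and consider any randomized algorithm that makes at most $\exp(m^{1/4})$ value and demand queries in $T$ rounds. Then there are a subadditive valuation $v$ and a fixed sequence of thresholds $p^1,\dots,p^T$ such that:
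\begin{enumerate}
\item[(a)] $L/2\le v([m])\le L+7$, and $p^t([m])\le2/L^2$ for every $t$;
\item[(b)] with probability at least $1-1/m$, in every round with $b^t([m])\le L^3$ the algorithm wins a set of value at most $8$;
\item[(c)] the expected utility of the algorithm is at most $9$ in every round.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lower}
No efficient algorithm is $\alpha$-no-envy for all subadditive valuations if $\alpha\le L/40$. No algorithm as in Theorem~\ref{thm:lower} guarantees more than an $O(1/\log\log m)$ fraction of the utility of the best fixed bid.
\end{corollary}

\begin{proof}
For $\alpha\le L/40$ we have $v([m])/\alpha\ge20$. Taking $S=[m]$, the error is at least $v([m])/\alpha-10\ge v([m])/(2\alpha)$, for every $T\le\exp(m^{1/4})$. The second claim holds because, by Proposition~\ref{prop:mirror}, some fixed bid earns at least $L/4-1$ per round.
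\end{proof}

The rest of this section proves Theorem~\ref{thm:lower}. The thresholds of each round are given by a fresh sparse random \emph{pattern}. We first build a subadditive function $w$ with $w([m])=\Omega(L)$. It gives constant value to whatever is won by a bid of moderate size that is independent of the present and future patterns. Future patterns, however, are good bids, and demand queries to $w$ might reveal them.

We therefore attach \emph{decoy} patterns to each round. They are as good as future patterns against that round and all earlier ones, but they are useless later. Changing $w$ by at most a constant, we charge a set a tiny amount for each round whose patterns it relies on. The oracle then always prefers the decoys of a round that has already been played.

\paragraph{Parameters}
For an integer $L\ge2$ and $\ell\in[L]$, put
\[
M=L^3,\quad q_\ell=M^{-3^\ell},\quad \theta_\ell=\frac1{Mq_\ell},\quad
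R=\frac1{q_1\cdots q_L},\quad \eta=\frac1{L2^L},\quad N=\frac{2LR^2}{\eta^2}.
\]
Let $L$ be the largest integer with $N^{20}\le m$. Since $\log N=\Theta(3^L\log L)$, we have $L=\Theta(\log\log m)$. We write $\mu(S)=|S|/m$, and $\E_\mu$ for the average over the items.

\paragraph{Patterns and tests}
A \emph{pattern} $g$ consists of sets $E_{g,1},\dots,E_{g,L}\subseteq[m]$. Each item belongs to $E_{g,\ell}$ with probability $q_\ell$, independently over all items, levels $\ell$ and patterns $g$.

The patterns are arranged in \emph{layers} $0,1,\dots,T$. Every layer contains $m^2$ \emph{blocks} of $N$ \emph{decoys} each. Every layer $t\ge1$ also contains one \emph{real} pattern, which we denote by $t$. The thresholds of round $t$ are
\[
p^t_j=\frac1m\sum_{\ell=1}^L\theta_\ell\,\one[j\in E_{t,\ell}].
\]

A \emph{test} is a set $I$, possibly empty, of pairs $(g,\ell)$ with distinct levels. We say that $I$ \emph{uses} the patterns and the levels of its pairs. For $S\subseteq[m]$, define
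\[
D_I(S)=\E_\mu\Big[\one_S\prod_{(g,\ell)\in I}\frac{\one_{E_{g,\ell}}}{q_\ell}\Big],\qquad
\chi_I=\prod_{(g,\ell)\in I}\Big(\frac{\one_{E_{g,\ell}}}{q_\ell}-1\Big),\qquad
\widehat S(I)=\E_\mu[\one_S\chi_I].
\]
Thus $D_I(S)$ is essentially the density of $S$ in the intersection of the sets of $I$. Both products are at most $R$ in absolute value, and
\begin{equation}\label{eq:expand}
D_I(S)=\sum_{J\subseteq I}\widehat S(J).
\end{equation}
A test $I$ is \emph{heavy} for $S$ if $|\widehat S(I)|>\eta$, and \emph{light} otherwise. A \emph{list} is a set of at most $N$ patterns.

There are at most $\exp(2m^{1/4})$ patterns, and hence at most $\exp(m^{1/3})$ tests and at most $\exp(m^{1/3})$ lists. Call an event \emph{rare} if its probability is at most $2e^{-\sqrt m}$. By Hoeffding's inequality, the following is rare:
\begin{quote}
(H)\quad an average of $m$ independent variables, each of absolute value at most $N$, differs from its mean by more than $1/N$.
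\end{quote}
We shall exclude $\exp(O(m^{1/3}))$ rare events and one further event of probability $e^{-\Omega(m^2)}$. Their total probability is below $1/m$.

For distinct tests $I,J$, the variable $\chi_I(j)\chi_J(j)$ has mean $0$. By (H), we may assume that
\begin{equation}\label{eq:orth}
|\E_\mu[\chi_I\chi_J]|\le\eta^2/2\qquad\text{for all tests }I\ne J.
\end{equation}
Taking $J=\emptyset$ and using~\eqref{eq:expand}, we get $1/2\le D_I([m])\le2$ for every $I$. In particular, $p^t([m])\le2L/M=2/L^2$.

\begin{lemma}\label{lem:list}
For every $S$, the tests that are heavy for $S$ use at most $N$ patterns in total.
\end{lemma}

\begin{proof}
Suppose there are $k\ge1$ heavy tests. Let $\psi$ be the sum of their functions $\chi_I$, each multiplied by the sign of $\widehat S(I)$. By Cauchy--Schwarz and~\eqref{eq:orth},
\[
k^2\eta^2<\big(\E_\mu[\one_S\psi]\big)^2\le\E_\mu[\psi^2]\le kR^2+k^2\eta^2/2 .
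\]
So $k<2R^2/\eta^2$, and each test uses at most $L$ patterns.
\end{proof}

\paragraph{A subadditive function}
For $s\in[T]$, call a test \emph{$s$-safe} if it contains a pair $(s,\ell)$ of the real pattern $s$ such that all its pairs of higher level come from layers $s$ or later. For $A\subseteq[T]$ and an integer $0\le h\le L$, let $\T(A,h)$ be the set of tests that are $s$-safe for every $s\in A$ and use only levels at most $L-h$. For $h>L$ let $\T(A,h)=\emptyset$. A maximum over an empty family is $0$. Define
\[
w(S)=\min_{A\subseteq[T],\ h\ge0}\Big\{|A|+h+L\max_{I\in\T(A,h)}D_I(S)\Big\}.
\]

\begin{lemma}\label{lem:w}
The function $w$ is monotone and subadditive, and $L/2\le w([m])\le L+1$.
\end{lemma}

\begin{proof}
Each $D_I$ is additive and non-negative, so $w$ is monotone. Let $(A,h)$ attain the minimum for $S$, and $(A',h')$ for $S'$. The family $\T(A\cup A',h+h')$ is contained in both $\T(A,h)$ and $\T(A',h')$. Using $(A\cup A',h+h')$ for $S\cup S'$ gives $w(S\cup S')\le w(S)+w(S')$.

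The choice $A=\emptyset$, $h=L+1$ shows that $w\le L+1$. If $|A|+h\le L$, place the real patterns of $A$ in increasing order on levels $1,\dots,|A|$. This gives a test $I\in\T(A,h)$, and $D_I([m])\ge1/2$. Hence $w([m])\ge L/2$.
\end{proof}

\paragraph{The valuation}
We now approximate $w$ by a maximum over lists. Informally, a list names the patterns with which a set is correlated.

For a list $F$, let $\tp(F)$ be the latest layer that it meets, with $\tp(\emptyset)=0$. Let $\lambda(F)$ be the number of layers among $1,\dots,T$ that it meets. For $0\le c\le T$, let
\[
W_{F,c}(S)=\min_{A\subseteq[c],\ h\ge0}\Big\{|A|+h+L\max\{D_I(S):I\in\T(A,h)\text{ uses only patterns in }A\cup F\}\Big\}.
\]
Correlation with an unlisted real pattern is penalized by
\[
P_F(S)=\max_I\ \max\big\{0,\ |\widehat S(I)|/\eta-1\big\}.
\]
Here $I$ ranges over the tests that use only real patterns and patterns of $F$, and that use at least one real pattern outside $F$. Finally, put
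\[
V_F(S)=W_{F,\tp(F)}(S)-P_F(S)-\lambda(F)/N .
\]

\begin{lemma}\label{lem:sandwich}
For every $S$ we have $w(S)-2\le\max_FV_F(S)\le w(S)+1$.
\end{lemma}

\begin{proof}
For the lower bound, let $F$ consist of the patterns used by the heavy tests of $S$. By Lemma~\ref{lem:list} it is a list. We have $P_F(S)=0$ and $\lambda(F)/N\le1$.

Fix $(A,h)$ and $I\in\T(A,h)$. Delete from $I$ the pairs whose patterns are outside $A\cup F$. The resulting test $I'$ still belongs to $\T(A,h)$. Every subset of $I$ that contains a deleted pair is light for $S$, so~\eqref{eq:expand} gives $L|D_I(S)-D_{I'}(S)|\le L2^L\eta=1$. Hence $W_{F,\tp(F)}(S)\ge w(S)-1$, and $V_F(S)\ge w(S)-2$.

For the upper bound, fix any list $F$ and put $c=\tp(F)$. Let $(A,h)$ attain the minimum in $w(S)$. Put $A'=A\cap[c]$ and $k=|A\setminus A'|$. We use the pair $(A',h+k)$ in $W_{F,c}(S)$, noting that $|A'|+h+k=|A|+h$.

Let $I\in\T(A',h+k)$ use only patterns in $A'\cup F$. The existence of $I$ implies $h+k\le L$. Append the real patterns of $A\setminus A'$, in increasing order, on the levels $L-h-k+1,\dots,L-h$. These patterns lie in layers after $c$, so the resulting test $I'$ belongs to $\T(A,h)$. They also lie outside $F$. Thus every $J\subseteq I'$ with $J\not\subseteq I$ occurs in the definition of $P_F$, and satisfies $|\widehat S(J)|\le\eta(1+P_F(S))$. By~\eqref{eq:expand},
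\[
LD_I(S)\le LD_{I'}(S)+1+P_F(S).
\]
It follows that $W_{F,c}(S)\le w(S)+1+P_F(S)$, and so $V_F(S)\le w(S)+1$.
\end{proof}

The valuation of the bidder is
\[
v(S)=\max_{S'\subseteq S}\tilde v(S'),\qquad\text{where }\tilde v(\emptyset)=0\text{ and }\tilde v(S)=5+\max_FV_F(S)\text{ for }S\ne\emptyset .
\]
It is monotone by definition. Lemmas~\ref{lem:w} and~\ref{lem:sandwich} give
\begin{equation}\label{eq:vw}
w(S)+3\le v(S)\le w(S)+6\qquad\text{for }S\neq\emptyset .
\end{equation}
For non-empty $S,S'$ we get $v(S\cup S')\le w(S)+w(S')+6\le v(S)+v(S')$. So $v$ is subadditive, and part (a) of the theorem holds.

Prices above $L+8$ can be lowered to $L+8$ without changing the answer to a query, so we assume that all queries lie in $[0,L+8]^m$. Since prices are non-negative and smaller sets are listed first, the first maximizer of $v(S)-p(S)$ is the first maximizer of $\tilde v(S)-p(S)$, and $v=\tilde v$ on that set. We may therefore work with $\tilde v$.

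\paragraph{Answering queries from the past}
In round $t$, call a pattern \emph{old} if its layer is before $t$, and \emph{new} otherwise. A list is old if all its patterns are old.

Define $P^t_F$ like $P_F$, but over the tests that use only old real patterns and patterns of $F$, and that use at least one old real pattern outside $F$. Then $P^t_F\le P_F$. Put $\tilde v^t(\emptyset)=0$ and, for $S\ne\emptyset$,
\[
\tilde v^t(S)=5+\max_{F\text{ old}}\big\{W_{F,\tp(F)}(S)-P^t_F(S)-\lambda(F)/N\big\}.
\]
This function depends only on the old layers.

In the \emph{ideal run}, every query in round $t$ is answered according to $\tilde v^t$, and the number of queries is cut off at $\exp(m^{1/4})$. Fix the coins of the algorithm and of the tie-breaking rule. Then all queries, answers and bids in round $t$ of the ideal run are determined by the old layers. In particular, they are independent of the new patterns.

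\begin{lemma}\label{lem:queries}
Outside $\exp(O(m^{1/3}))$ rare events and one event of probability $e^{-\Omega(m^2)}$, every answer in the ideal run is the correct answer for $v$.
\end{lemma}

\begin{proof}
For a round $t$ and a list $F$, let $F^\circ$ be the set of old patterns of $F$, and define
\[
U^t_F(p)=\max_{S\ne\emptyset}\big\{W_{F,\tp(F^\circ)}(S)-P^t_F(S)-p(S)\big\}.
\]
Decreasing $c$ can only increase $W_{F,c}$. Hence
\begin{equation}\label{eq:relax}
V_F(S)-p(S)\le U^t_F(p)-\lambda(F)/N\qquad\text{for all }S\ne\emptyset .
\end{equation}

\emph{Step 1: new patterns and decoys are interchangeable.}
Fix $t$, prices $p$, an old list $G$, and an integer $1\le k\le N-|G|$. Put $c=\tp(G)$. Call a set $Y$ of $k$ patterns outside $G$ \emph{admissible} if each of its members is either new or a decoy of layer $c$.

For admissible $Y$, the old part of $G\cup Y$ has latest layer $c$. No member of $Y$ is an old real pattern. All members lie in layers $c$ or later, so they never obstruct $s$-safety for $s\le c$. Consequently $U^t_{G\cup Y}(p)$ is the same function $\Phi$ of the sets of $Y$ for every admissible $Y$. The function $\Phi$ is determined by $p$, by the sets of $G$, and by the sets of the old real patterns. Let $\phi=\phi(t,G,k,p)$ be its mean over $k$ independent patterns.

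Changing the membership of one item in the sets of $Y$ changes each $D_I(S)$ by at most $R/m$, and each $\widehat S(I)$ by at most $2R/m$. So it changes $\Phi$ by at most $LR/m+2R/(\eta m)\le N/m$. By McDiarmid's inequality,
\begin{equation}\label{eq:mcd}
\Pr\big[\,|\Phi-\phi|>1/(4N)\,\big]\le2\exp\big(-m/(8N^4)\big)\le2e^{-\sqrt m}.
\end{equation}

\emph{Step 2: some decoys are good, whatever the query.}
At least $m^2-N$ blocks of layer $c$ are disjoint from $G$. The first $k$ decoys of each such block form an admissible set. Conditional on the real patterns and on the sets of $G$, these blocks are independent. By~\eqref{eq:mcd}, the probability that all of them have $\Phi<\phi-1/(4N)$ is at most $2^{-(m^2-N)}$.

Take a union bound over $t$, $G$, $k$, and the $\exp(O(m\log m))$ vectors $p\in[0,L+8]^m$ whose coordinates are multiples of $1/(8Nm)$. Rounding an arbitrary $p$ down to this grid changes both $\Phi$ and $\phi$ by at most $1/(8N)$. So, except with probability $e^{-\Omega(m^2)}$, for all $t,G,k$ and \emph{all} $p$ there is a set $Y'$ of $k$ decoys of layer $\tp(G)$, disjoint from $G$, such that
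\begin{equation}\label{eq:pool}
U^t_{G\cup Y'}(p)\ge\phi(t,G,k,p)-1/(2N).
\end{equation}

\emph{Step 3: lists with new patterns are never optimal.}
Consider a query $p$ in round $t$ of the ideal run. Let $F=G\cup Y$ be a list with old part $G$ and non-empty new part $Y$, and put $k=|Y|$. The sets of $Y$ are independent of $p$ and of the old layers. By~\eqref{eq:mcd}, outside a rare event,
\[
U^t_F(p)\le\phi(t,G,k,p)+1/(4N).
\]
We exclude these events for all queries and all lists.

Let $F'=G\cup Y'$ be the old list given by~\eqref{eq:pool}. The decoys $Y'$ lie in layer $0$ or in a layer that $G$ already meets. So $\lambda(F')=\lambda(G)\le\lambda(F)-1$, and
\[
U^t_F(p)-\frac{\lambda(F)}N\ \le\ U^t_{F'}(p)+\frac3{4N}-\frac{\lambda(F')+1}N\ <\ U^t_{F'}(p)-\frac{\lambda(F')}N .
\]
Let $u^*=\max_S\{\tilde v^t(S)-p(S)\}$. The right-hand side is at most $u^*-5$. By~\eqref{eq:relax}, every list $F$ that is not old satisfies
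\begin{equation}\label{eq:new}
5+V_F(S)-p(S)<u^*\qquad\text{for all }S\ne\emptyset .
\end{equation}

\emph{Step 4: the answer is exact.}
For an old list $F$ and $S\neq\emptyset$ we have $5+V_F(S)\le\tilde v^t(S)$. Together with~\eqref{eq:new}, this shows that $\tilde v(S)-p(S)\le u^*$ for every $S$, and that equality is possible only if $S$ maximizes $\tilde v^t(S)-p(S)$.

Let $S^*$ be the ideal answer, that is, the first such maximizer. It is independent of the new patterns. Conditional on the old layers, if $I$ uses a new pattern then $\widehat{S^*}(I)$ is an average of $m$ independent variables of mean $0$. By (H), we may assume that all such tests are light for $S^*$. For an old list $F$, every test that occurs in $P_F$ but not in $P^t_F$ uses a new pattern. Hence $P_F(S^*)=P^t_F(S^*)$, and so $\tilde v(S^*)\ge\tilde v^t(S^*)$.

Therefore $S^*$ is the first maximizer of $\tilde v(S)-p(S)$, and $\tilde v(S^*)=\tilde v^t(S^*)$.
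\end{proof}

\paragraph{The sets that the bidder wins}
It remains to bound the value won by a bid that depends only on the past.

\begin{lemma}\label{lem:bids}
Outside $\exp(O(m^{1/3}))$ rare events, $v(X^t)\le8$ in every round $t$ of the ideal run with $b^t([m])\le M$.
\end{lemma}

\begin{proof}
Fix such a round, and let $H_\ell=\{j:b^t_j\ge\theta_\ell/m\}$. These sets are independent of the new patterns, and $\mu(H_\ell)\le M/\theta_\ell=M^2q_\ell$. An item of $E_{t,\ell}$ can be won only with a bid of at least $\theta_\ell/m$, so $X^t\cap E_{t,\ell}\subseteq H_\ell$.

If a test $J$ uses only new patterns, then $D_J(H_\ell)$ has conditional mean $\mu(H_\ell)$. By (H), we may assume that $D_J(H_\ell)\le M^2q_\ell+1/N$ for all such $J$ and all $\ell$.

Let $I$ be a $t$-safe test, as witnessed by the pair $(t,\ell)$. Let $J$ consist of its pairs of level at least $\ell$. Then $J$ contains $(t,\ell)$ and uses only new patterns. Therefore
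\[
D_I(X^t)\ \le\ \frac{D_J(H_\ell)}{q_1\cdots q_{\ell-1}}\ \le\ M^{2-3^\ell+(3^\ell-3)/2}+\frac RN\ \le\ \frac2M .
\]
The choice $A=\{t\}$, $h=0$ gives $w(X^t)\le1+2L/M\le2$. By~\eqref{eq:vw}, $v(X^t)\le8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With probability at least $1-1/m$ over the patterns and the coins, \eqref{eq:orth} and the conclusions of Lemmas~\ref{lem:queries} and~\ref{lem:bids} all hold. Fix patterns for which this has probability at least $1-1/m$ over the coins alone. These patterns satisfy~\eqref{eq:orth}, so $v$ is subadditive and (a) holds.

When all ideal answers are correct, the actual run coincides with the ideal run, by induction over the queries and rounds. This proves (b).

For (c), note that the losing bids of a round sum to at most $p^t([m])\le1$. If $b^t([m])>M$, the bidder therefore pays more than $M-1>L+7$, and her utility is negative. Otherwise her utility is at most $8$, except with probability $1/m$. So her expected utility is at most $8+(L+7)/m\le9$.
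\end{proof}

\section{Social welfare}\label{sec:welfare}

We now consider markets in which every bidder has a fixed valuation. Let $\OPT$ be the optimal welfare. By the \emph{welfare} of a repeated auction we mean the expected average welfare per round.

\subsection{Upper Bound}

\begin{theorem}\label{thm:welfare-upper}
If $n$ subadditive bidders use the algorithm of Theorem~\ref{thm:upper}, the welfare is at least $\OPT/\alpha-O(nm\,\OPT/\sqrt T)$, where $\alpha=O(\log\log m)$.
\end{theorem}

\begin{proof}
Apply the no-envy guarantee of each bidder to her bundle in an optimal allocation, and sum over the bidders. The bundles are disjoint, so in each round their thresholds sum to at most the revenue. Since welfare is total utility plus revenue, the claim follows.
\end{proof}

\subsection{Lower Bound}

If all bidders have no regret, the welfare is asymptotically at least $\OPT/2$, by the same proof and Proposition~\ref{prop:mirror}. This fails as soon as one bidder is limited to efficient algorithms. The other bidders below use a discrete version of the worst-case price distribution of~\cite{CKST13}.

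\begin{theorem}\label{thm:welfare-lower}
Let $m$, $T$ and an algorithm be as in Theorem~\ref{thm:lower}, with $T$ divisible by $16$, and let ties be broken uniformly. There is a market with $m+1$ items and three bidders, with the following properties.
\begin{enumerate}
\item[(a)] Bidder~1 is subadditive. She uses the algorithm on the first $m$ items and bids $0$ on the last item, which is worthless to her.
\item[(b)] Bidders~2 and~3 are XOS and follow fixed sequences of bids. Their total bid for a set never exceeds its value, and each earns more in expectation than she would with any fixed bid.
\item[(c)] If the expected average utility of bidder~1 is non-negative, the welfare is $O(\OPT/\log\log m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $v$ and $p^1,\dots,p^T$ from Theorem~\ref{thm:lower}, and call the last item $z$. Bidder~1 has valuation $v(S\cap[m])$. Bidders~2 and~3 both have the XOS valuation
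\[
S\mapsto\max_{s\in[T]}p^s(S\cap[m])+\one[z\in S].
\]
In round $t$ both bid $p^t$ on $[m]$, and both bid $y_t$ on $z$. The sequence $y_t$ has period $16$. In each period it takes the values $0,\frac12,\frac34,\frac78,\frac{15}{16}$ exactly $1,1,2,4,8$ times, respectively. These bids never exceed values, so both bidders earn a non-negative utility on $[m]$.

On $z$, each of them earns $\frac13+\frac12\cdot4\cdot\frac12=\frac43$ per period in expectation, which is $1/12$ per round. A fixed bid on $z$ of at least $1-2^{-i}$, but below the next value of the sequence, wins in at most $2^i$ rounds per period. So it earns at most $1/16$ per round. A fixed bid on $[m]$ earns at most $2/L^2$ per round. Since $1/16+2/L^2<1/12$ for large $m$, this proves (b).

Let $\beta$ be the expected fraction of rounds in which the bids of bidder~1 sum to more than $L^3$. In such a round her utility is at most $L+8-L^3$. The other rounds contribute at most $9$ to her expected average value, by Theorem~\ref{thm:lower}(b). If her expected average utility is non-negative, then $\beta\le9/(L^3-L-8)$, and her expected average value is at most $9+\beta(L+7)\le10$.

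Bidders~2 and~3 together obtain value at most $1+4/L^2\le2$. So the welfare is at most $12$, whereas $\OPT\ge L/2$.
\end{proof}

\section{Other payment rules}\label{sec:other}

Theorem~\ref{thm:lower}(b) uses only the fact that each item goes to a highest bidder, and Lemma~\ref{lem:dkl} charges the bidder for all her bids, winning or not. The results therefore extend to the other standard forms of item bidding. In an \emph{all-pay} auction every bid is paid. In a \emph{second-price} auction the winner of an item pays its threshold; there one assumes \emph{no overbidding}, that is, $b^t(S)\le v(S)$ for all $S$~\cite{CKS08,DS16}.

\begin{theorem}
For subadditive valuations, the best factor of an efficient no-envy algorithm in simultaneous all-pay auctions is $\Theta(\log\log m)$. In simultaneous second-price auctions, every efficient no-envy algorithm that does not overbid has factor $\Omega(\log\log m)$.
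\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:upper} applies unchanged to all-pay auctions. For the lower bounds, use the instance of Theorem~\ref{thm:lower}. In an all-pay auction, a round with $b^t([m])>L^3$ has negative utility. Without overbidding no such round occurs, since $b^t([m])\le v([m])\le L+7$. In both cases part (b) bounds the expected utility by $9$ per round, and the proof of Corollary~\ref{cor:lower} applies.
\end{proof}

\end{document}
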